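\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[mathscr]{euscript}
\allowdisplaybreaks[4]
\numberwithin{equation}{section}

\newcommand{\G}{\mathfrak{G}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\SP}{\mathscr{SP}}
\newcommand{\RR}{\mathscr{R}}
\newcommand{\lvac}{\langle \mathrm{vac}|}
\newcommand{\rvac}{|\mathrm{vac}\rangle}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\begin{document}

\title{Factorial $gp$- and $gq$-functions by coefficient extraction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Brahma, Ikeda, Iwao and Yang showed that the factorial $GP$-, $GQ$- and $gq$-functions are vacuum expectation values, and that a single family of Jacobi--Trudi type determinants governs the change of equivariant parameters for $GP$, $GQ$, $gp$ and $gq$. We give a short, self-contained proof. It rests on an explicit formula for the coefficient of $GP_\lambda$ or $GQ_\lambda$ in a symmetric function, which we check by counting degrees in one variable. The same argument proves their conjectured vacuum expectation value formula for the factorial $gp$-functions.
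\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Schubert classes in the equivariant $K$-theory of the maximal orthogonal and Lagrangian Grassmannians are represented by the symmetric functions $GP_\lambda(x|b)$ and $GQ_\lambda(x|b)$ of Ikeda and Naruse \cite{IN}. Here $\lambda$ is a strict partition and $b=(b_1,b_2,\ldots)$ is a sequence of parameters. Nakagawa and Naruse \cite{NN} defined dual families $gq_\lambda(y|b)$ and $gp_\lambda(y|b)$ by a Cauchy identity. Such dual functions also describe Schubert classes in the $K$-homology of affine Grassmannians; see \cite{BIS}, which includes a change of parameters in type D.

For $b=0$, Iwao \cite{Iw} wrote all four families as vacuum expectation values of neutral fermions. From this he derived generating functions for $gp_\lambda$ and $gq_\lambda$, the latter conjectured in \cite{NN2}. The factorial case is due to Brahma, Ikeda, Iwao and Yang \cite{BIIY}, whose main results are the following.
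\begin{enumerate}
\item The functions $GP_\lambda(x|b)$, $GQ_\lambda(x|b)$ and $gq_\lambda(y|b)$ are explicit vacuum expectation values \cite[Theorems 3.8 and 3.10]{BIIY}.
\item Let $C^{f}_{\lambda\mu}(b,c)$ be the coefficient of $f_\mu(\,\cdot\,|c)$ in $f_\lambda(\,\cdot\,|b)$. Then
\begin{equation}\label{eq:coincidence}
C^{gq}_{\lambda\mu}(b,c)=C^{gp}_{\lambda\mu}(b,c)=C^{GP}_{\mu\lambda}(c,b)=C^{GQ}_{\mu\lambda}(c,b),
\end{equation}
and the common value is the Jacobi--Trudi type determinant \eqref{eq:JT} below \cite[Theorem 3.15 and Corollary 4.11]{BIIY}. This extends a formula of Ivanov \cite{Iv} for factorial $Q$-functions.
\item The common value is also a sum of double Grothendieck polynomials \cite[Theorem 4.10]{BIIY}.
\end{enumerate}
Their proof starts from Iwao's theorems, the deformed boson-fermion correspondence, and the Pfaffian formulas of Hudson, Ikeda, Matsumura and Naruse (see \cite{HIMN}). The determinant for $GP$ and $gq$ comes from a pairing in Fock space, evaluated separately for even and odd length. The pair $GQ$, $gp$ is then treated through factorization, vanishing and Demazure operators, and the analogue of (1) for $gp$ is left open \cite[Conjecture 3.22]{BIIY}.

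We prove (1)--(3), and the conjecture, without assuming any of these results. We write down linear functionals that extract the coefficient of $GP_\lambda(x|b)$ or $GQ_\lambda(x|b)$, and apply them to the sum that defines $GP_\mu(x|c)$ or $GQ_\mu(x|c)$. If $\mu$ is longer than $\lambda$, the sum is empty. If the lengths agree, it is a determinant. If $\mu$ is shorter, the degree in one variable is too small and the result is zero. This one computation (Lemma \ref{lem:dual}) gives (2) and the generating functions of both dual families (Theorem \ref{thm:main}). Fermions are needed only to state (1), which reduces to the product formula for a correlation function (Theorem \ref{thm:VEV}).

Several ingredients come from earlier work, although we prove them here. The shape of the functionals was suggested by the generating functions in \cite{NN2,Iw,BIIY}. Identity \eqref{eq:laplace} is a version of the rewriting of $GQ_\lambda$ in \cite[\S 2]{IN}, and the divisibility argument in Proposition \ref{prop:expand} is the usual one for rings with a cancellation property (cf.\ \cite{IN}). Lemma \ref{lem:tri} and the inductive step in \S\ref{sec:groth} follow \cite{BIIY}. The commutation relations in \S\ref{sec:VEV} are Iwao's, and the residue computation there is that of Macdonald \cite[III, (2.15)]{Mac} and Naruse \cite[Theorem 9]{Na}. Our contribution is the direct proof of duality in \S\ref{sec:proof}.

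In \S\ref{sec:exp} we prove (2), together with the generating functions and the Pfaffian formula for $gq_\lambda(y|b)$. In \S\ref{sec:VEV} we prove (1) and the conjecture, and in \S\ref{sec:groth} we prove (3). The only results we quote are Schur's Pfaffian identity, the standard relations and Wick's theorem for undeformed neutral fermions, and the bialternant formula for Grassmannian Grothendieck polynomials. None of them is used for (2).

\section{Expansions in factorial $GP$- and $GQ$-functions}\label{sec:exp}

\subsection{Notation and definitions}
Let $\SP$ be the set of strict partitions, and write $[r]=\{1,\ldots,r\}$. Our scalars form the ring $\RR$ of formal power series over $\mathbb Q$ in $\beta$ and in three sequences $b$, $c$, $y$. Put
\begin{gather*}
u\oplus v=u+v+\beta uv,\qquad u\ominus v=\frac{u-v}{1+\beta v},\qquad \bar u=0\ominus u,\\
[u|b]^k=\prod_{l=1}^k(u\ominus b_l),\qquad d_k(b)=\prod_{l=1}^{k-1}(1+\beta b_l),\qquad d_\lambda(b)=\prod_i d_{\lambda_i}(b).
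\end{gather*}
The letter $X$ stands for $P$ or $Q$, and we set $\kappa_P(u)=1$ and $\kappa_Q(u)=2+\beta u$. For $\mu\in\SP$ of length $s$ and a finite set of variables $x_A=(x_a)_{a\in A}$, define
\begin{equation}\label{eq:def}
GX_\mu(x_A|b)=\sum_{w}\prod_{i=1}^s\Bigg(\kappa_X(x_{w(i)})\,x_{w(i)}[x_{w(i)}|b]^{\mu_i-1}
\prod_{a\in A\setminus w([i])}\frac{x_{w(i)}\oplus x_a}{x_{w(i)}\ominus x_a}\Bigg),
\end{equation}
where $w$ runs over the injections $[s]\to A$. This is the definition of \cite{IN} in the conventions of \cite{BIIY}. The sum is symmetric and its denominator divides the Vandermonde product, so it is a polynomial in $x_A$. It is homogeneous of degree $|\mu|$ if $\deg x_a=\deg b_l=1$ and $\deg\beta=-1$. Hence it has order at least $|\mu|$ in $(x,b)$, and infinite $\RR$-linear combinations of the $GX_\mu$ converge.

Let $\Gamma$ be the $\RR$-module of sequences $F=(F(x_1,\ldots,x_n))_{n\ge0}$ of symmetric power series over $\RR$ such that
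\[
F(0,x_1,\ldots,x_n)=F(x_1,\ldots,x_n)=F(t,\bar t,x_1,\ldots,x_n).
\]
Then $GX_\mu(x|b)\in\Gamma$. Indeed, under either substitution the terms of \eqref{eq:def} in which $w$ selects a substituted variable vanish, and in the other terms the factors involving these variables multiply to $1$. The kernel
\[
\Omega(x)=\prod_{i,j}\frac{1-\bar x_iy_j}{1-x_iy_j}
\]
also lies in $\Gamma$. The dual functions are defined by
\begin{equation}\label{eq:cauchy}
\Omega(x)=\sum_{\lambda\in\SP}GP_\lambda(x|b)\,gq_\lambda(y|b)=\sum_{\lambda\in\SP}GQ_\lambda(x|b)\,gp_\lambda(y|b).
\end{equation}
Proposition \ref{prop:expand} will show that these expansions exist and are unique.

\subsection{A Jacobi--Trudi type determinant}
For $k\ge0$ and $f(z)=\sum_{n\in\Z}f_nz^n$, put
\begin{equation}\label{eq:L}
L_kf=d_k(b)\,[z^0]\frac{f(z)}{(z-b_1)\cdots(z-b_k)}=d_k(b)\sum_{n\ge0}h_n(b_1,\ldots,b_k)f_{k+n},
\end{equation}
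where the fraction is expanded in powers of $b$. Three properties are immediate.
\begin{itemize}
\item[(L1)] $L_kf=0$ if $f$ has degree less than $k$, that is, if $f_n=0$ for all $n\ge k$.
\item[(L2)] $L_k(z[z|b]^kg(z))=0$ for every power series $g$.
\item[(L3)] $L_k(z[z|b]^{k-1})=1$ for $k\ge1$.
\end{itemize}
For $\lambda,\mu\in\SP$ of the same length $r$, define
\begin{equation}\label{eq:C}
C_{\lambda\mu}(b,c)=\det\Big(L_{\lambda_j}\big(z(1+\beta z)^{i-j}[z|c]^{\mu_i-1}\big)\Big)_{1\le i,j\le r},
\end{equation}
and put $C_{\lambda\mu}(b,c)=0$ if the lengths differ. Expanding $(1+\beta z)^{i-j}$ turns \eqref{eq:C} into
\begin{equation}\label{eq:JT}
\frac{d_\lambda(b)}{d_\mu(c)}\det\Bigg(\sum_{k\ge0}\beta^k\binom{i-j}{k}h_{\mu_i-\lambda_j+k}(b_1,\ldots,b_{\lambda_j};-c_1,\ldots,-c_{\mu_i-1})\Bigg),
\end{equation}
where $h_n(b_1,\ldots,b_p;-c_1,\ldots,-c_q)=[t^n]\prod_{l\le q}(1-c_lt)/\prod_{l\le p}(1-b_lt)$.

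\begin{lem}[cf.\ {\cite[\S 3.11]{BIIY}}]\label{lem:tri}
We have $C_{\lambda\mu}(b,c)=0$ unless $\lambda\subset\mu$, and $C_{\lambda\mu}(b,b)=\delta_{\lambda\mu}$.
\end{lem}
\begin{proof}
Suppose $\mu_a<\lambda_a$. For $i\ge a\ge j$, the argument of $L_{\lambda_j}$ in \eqref{eq:C} is a polynomial of degree $\mu_i+i-j\le\mu_a+a-j<\lambda_j$. By (L1) the matrix has a zero block of size $(r-a+1)\times a$, so it is singular.

Now let $\lambda\subset\mu$ and $c=b$. By (L2), the $(i,j)$ entry vanishes whenever $\mu_i>\lambda_j$, and in particular for $i<j$. By (L2) and (L3), the $i$th diagonal entry is $\delta_{\lambda_i\mu_i}$.
\end{proof}

\subsection{Coefficient functionals}
Let $\lambda\in\SP$ have length $r$. Write $L_\lambda$ for the operator that applies $L_{\lambda_j}$ in the variable $z_j$ for each $j\in[r]$. For $A\subset[r]$, put
\[
\Delta_A=\prod_{\substack{i<j\\ i,j\in A}}\frac{z_i-z_j}{z_i\oplus z_j},\qquad
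W_A=\Delta_A\prod_{j\in A}(1+\beta z_j)^{1-j},
\]
so that $W_{[r]}=\prod_{i<j}(z_i\ominus z_j)/(z_i\oplus z_j)$. All fractions in $z_1,\ldots,z_r$ are expanded in $\RR[[z_1,z_2/z_1,\ldots,z_r/z_{r-1}]]$. For $F\in\Gamma$, define
\begin{align}
\langle F\rangle^P_\lambda&=L_\lambda\big(W_{[r]}\,F(z_1,\ldots,z_r)\big),\label{eq:funP}\\
\langle F\rangle^Q_\lambda&=L_\lambda\Bigg(\prod_{j=1}^r\frac1{2+\beta z_j}\sum_{A\subset[r]}(-1)^{r-|A|}\,W_A\,F(z_A)\Bigg).\label{eq:funQ}
\end{align}
These functionals always refer to the parameters $b$. They lower the order in $(x,b,c)$ by at most $|\lambda|$, so they may be applied term by term to infinite linear combinations of the $GX_\mu(x|b)$ or the $GX_\mu(x|c)$.

Everything in this section follows from the next lemma, which is proved in \S\ref{sec:proof}.

\begin{lem}[Duality]\label{lem:dual}
For $X=P,Q$ and all $\lambda,\mu\in\SP$, we have
\[
\langle GX_\mu(x|c)\rangle^X_\lambda=C_{\lambda\mu}(b,c).
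\]
\end{lem}

\begin{prop}\label{prop:expand}
Every $F\in\Gamma$ has a unique expansion $F=\sum_\lambda a_\lambda\,GX_\lambda(x|b)$ with $a_\lambda\in\RR$, and $a_\lambda=\langle F\rangle_\lambda^X$.
\end{prop}
\begin{proof}
Lemmas \ref{lem:tri} and \ref{lem:dual} give $\langle GX_\mu(x|b)\rangle^X_\lambda=\delta_{\lambda\mu}$. This proves uniqueness, and shows that every functional kills $F-\sum_\lambda\langle F\rangle^X_\lambda GX_\lambda(x|b)$. It remains to show that a nonzero $F\in\Gamma$ has $\langle F\rangle^X_\lambda\ne0$ for some $\lambda$.

Take $r$ minimal with $F(z_1,\ldots,z_r)\ne0$. This series vanishes at $z_i=0$ and at $z_j=\bar z_i$ for $i\neq j$. Hence $\Delta_{[r]}F$ is a nonzero alternating power series divisible by $z_1\cdots z_r$. Among its terms of least degree in $b$, choose one of least degree in $z$. By antisymmetry we may assume that its exponent in $z$ is a strict partition $\lambda$ of length $r$. Only $A=[r]$ contributes to \eqref{eq:funQ}, so in both cases $\langle F\rangle^X_\lambda=L_\lambda(U\Delta_{[r]}F)$, where $U$ is a power series in $z$, free of $b$, with constant term $1$ or $2^{-r}$. Since $L_\lambda$ equals $[z^\lambda]$ up to terms that raise the degree in $b$, the chosen term survives.
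\end{proof}

\subsection{Generating functions and change of parameters}

\begin{thm}\label{thm:main}
We have $gq_\lambda(y|b)=\langle\Omega\rangle^P_\lambda$ and $gp_\lambda(y|b)=\langle\Omega\rangle^Q_\lambda$. Moreover,
\begin{align*}
GP_\mu(x|c)&=\sum_\lambda C_{\lambda\mu}(b,c)\,GP_\lambda(x|b),&
gq_\lambda(y|b)&=\sum_\mu C_{\lambda\mu}(b,c)\,gq_\mu(y|c),\\
GQ_\mu(x|c)&=\sum_\lambda C_{\lambda\mu}(b,c)\,GQ_\lambda(x|b),&
gp_\lambda(y|b)&=\sum_\mu C_{\lambda\mu}(b,c)\,gp_\mu(y|c).
\end{align*}
In particular \eqref{eq:coincidence} holds. The common value is \eqref{eq:JT} if $\lambda\subset\mu$ and $\ell(\lambda)=\ell(\mu)$, and is zero otherwise.
\end{thm}
\begin{proof}
The first assertion is Proposition \ref{prop:expand} for $F=\Omega$. By Lemma \ref{lem:dual}, the left column is the same proposition for $F=GX_\mu(x|c)$. For the right column, write \eqref{eq:cauchy} with parameters $c$ and apply $\langle\,\cdot\,\rangle_\lambda^X$. The vanishing is Lemma \ref{lem:tri}.
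\end{proof}

Written out, the first formula is the generating function of \cite[Corollary 3.11]{BIIY}:
\begin{equation}\label{eq:gen}
gq_\lambda(y|b)=L_\lambda\Bigg(\prod_{j=1}^r\Omega(z_j)\prod_{1\le i<j\le r}\frac{z_i\ominus z_j}{z_i\oplus z_j}\Bigg).
\end{equation}

\begin{cor}\label{cor:Pf}
Append a zero part to $\lambda$, if necessary, so that the number $r$ of parts is even. Then
\[
gq_\lambda(y|b)=\mathrm{Pf}\Bigg(L_{\lambda_i}L_{\lambda_j}\bigg(\frac{\Omega(z_i)\,\Omega(z_j)}{(1+\beta z_i)^{i-1}(1+\beta z_j)^{j-1}}\,\frac{z_i-z_j}{z_i\oplus z_j}\bigg)\Bigg)_{1\le i<j\le r},
\]
where $L_{\lambda_i}$ acts on $z_i$ and $L_{\lambda_j}$ on $z_j$.
\end{cor}
\begin{proof}
A zero part does not affect \eqref{eq:gen}, because $L_0$ sets the last variable equal to zero. With $\zeta(z)=z/(1+\beta z/2)$ we have
\begin{equation}\label{eq:zeta}
\frac{\zeta(u)-\zeta(v)}{\zeta(u)+\zeta(v)}=\frac{u-v}{u\oplus v}.
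\end{equation}
Substitute $t_i=\zeta(z_i)$ in Schur's identity $\prod_{i<j}\frac{t_i-t_j}{t_i+t_j}=\mathrm{Pf}\big(\frac{t_i-t_j}{t_i+t_j}\big)$ and insert the result in \eqref{eq:gen}. In each term of the Pfaffian every variable occurs in exactly one factor, so the remaining factors and the operators $L_{\lambda_i}$ can be moved into the entries.
\end{proof}

\begin{remark}
Let $\sum_{q\ge0,\,p\ge-q}a^{i,j}_{p,q}z_i^pz_j^q$ be the expansion of the factor multiplying $\Omega(z_i)\Omega(z_j)$, and let $gq^{(k)}_n=L_k(z^{k-n}\Omega(z))$ for $n\in\Z$. The $(i,j)$ entry is then $\sum_{p,q} a^{i,j}_{p,q}\,gq^{(\lambda_i)}_{\lambda_i-p}\,gq^{(\lambda_j)}_{\lambda_j-q}$, as in \cite[Corollary 3.14]{BIIY}. The bounds $p\le\lambda_i$ and $q\le\lambda_j$ printed there should be dropped, since $gq^{(k)}_n$ need not vanish for $n<0$. For example, if $\beta=0$ and $\lambda=(2,1)$, the term $(p,q)=(-2,2)$ contributes $2b_1\,gq_4(y|0)$ to first order in $b$.
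\end{remark}

\subsection{Proof of Lemma \ref{lem:dual}}\label{sec:proof}
Let $r=\ell(\lambda)$, $s=\ell(\mu)$ and $A\subset[r]$. Consider a term of the sum \eqref{eq:def} for $GX_\mu(z_A|c)$, and let $I$ be the image of $w$. The term has one fraction for each pair in $A$ that meets $I$. This fraction cancels against the corresponding factor of $\Delta_A$ and leaves $\pm(1+\beta z_a)$, with a minus sign exactly when $w(i)>a$. Collecting the injections with the same image, we obtain
\begin{equation}\label{eq:laplace}
W_A\,GX_\mu(z_A|c)=\sum_{I\subset A,\ |I|=s}N_I\,E_{I,A\setminus I}\prod_{j\in I}\kappa_X(z_j),
\end{equation}
where
\begin{align*}
N_I&=\det\big(z_j(1+\beta z_j)^{i-j}[z_j|c]^{\mu_i-1}\big)_{i\in[s],\,j\in I},\\
E_{I,J}&=\Delta_J\prod_{j\in J}(-1)^{\#\{i\in I\,:\,i>j\}}(1+\beta z_j)^{s+1-j}.
\end{align*}

If $s>r$, the sum \eqref{eq:laplace} is empty. If $s=r$, only $I=A=[r]$ occurs, and both \eqref{eq:funP} and \eqref{eq:funQ} reduce to $L_\lambda N_{[r]}=C_{\lambda\mu}(b,c)$.

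Let $s<r$. We show that each $I$ contributes zero. Let $m$ be the least element of $[r]\setminus I$. Then $I$ has exactly $e=s+1-m$ elements greater than $m$, and
\[
0\le e\le r-m<\lambda_m
\]
because $\lambda$ is strict. For $J\subset[r]\setminus(I\cup\{m\})$, neither $N_I$ nor $E_{I,J}$ involves $z_m$, and
\[
E_{I,J\cup\{m\}}=E_{I,J}\,R,\qquad R=(-1-\beta z_m)^e\prod_{j\in J}\frac{z_m-z_j}{z_m\oplus z_j}.
\]
The factors of $R$ can be written as
\begin{equation}\label{eq:factors}
-1-\beta z_m=1-(2+\beta z_m),\qquad
\frac{z_m-z_j}{z_m\oplus z_j}=1+(2+\beta z_m)\sum_{n\ge1}\Big(\frac{\bar z_j}{z_m}\Big)^n,
\end{equation}
where the expansion is the prescribed one because $j>m$. They have degrees $1$ and $0$ in $z_m$, so $R$ has degree at most $e$. Telescoping $R-1$ by means of \eqref{eq:factors} shows that $(R-1)/(2+\beta z_m)$ also has degree at most $e$. By (L1), the operator $L_{\lambda_m}$ kills both series.

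For $X=P$, the contribution of $I$ depends on $z_m$ only through the factor $R$, with $J=[r]\setminus(I\cup\{m\})$. For $X=Q$, pair the terms $A=I\cup J$ and $A=I\cup J\cup\{m\}$ of \eqref{eq:funQ}. They have opposite signs, so the contribution of $I$ to this pair depends on $z_m$ only through the factor $(R-1)/(2+\beta z_m)$. In both cases the contribution vanishes.\qed

\section{Vacuum expectation values}\label{sec:VEV}

\subsection{Neutral fermions}
We recall the standard facts; see \cite{JM} or \cite[\S\S 2--3]{Iw}. The operators $\phi_n$ $(n\in\Z)$ satisfy $\phi_m\phi_n+\phi_n\phi_m=2(-1)^m\delta_{m+n,0}$, and $\phi_{-n}\rvac=0$, $\lvac\phi_n=0$ for $n>0$. We have $\langle\mathrm{vac}\rvac=1$, and products of an odd number of the $\phi_n$ have expectation value zero. Put $\phi(t)=\sum_n\phi_nt^n$. Then
\begin{equation}\label{eq:wick}
\lvac\phi(t_1)\cdots\phi(t_n)(\phi_0+1)\rvac=\prod_{i<j}\frac{t_i-t_j}{t_i+t_j},
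\end{equation}
expanded in the ratios $t_j/t_i$ for $i<j$. For even $n$ this is Wick's theorem combined with Schur's identity. The odd case follows from the even case by setting the last variable equal to zero.

For odd $n$, the operators $\alpha_n=\frac14\sum_i(-1)^i\phi_{-i-n}\phi_i$ satisfy $[\alpha_n,\phi(z)]=z^n\phi(z)$ and $[\alpha_m,\alpha_n]=\frac m2\delta_{m+n,0}$. Hence $\gamma_\pm(t)=2\sum_{n=1,3,\ldots}t^n\alpha_{\pm n}/n$ satisfy
\begin{equation}\label{eq:comm}
e^{\gamma_\pm(t)}\phi(z)=\frac{1+tz^{\pm1}}{1-tz^{\pm1}}\,\phi(z)e^{\gamma_\pm(t)},\qquad
e^{\gamma_+(t)}e^{\gamma_-(v)}=\frac{1+tv}{1-tv}\,e^{\gamma_-(v)}e^{\gamma_+(t)}.
\end{equation}
Also $e^{\gamma_+(t)}$ fixes $\rvac$ and $\phi_0\rvac$, while $e^{\gamma_-(t)}$ fixes $\lvac$.

\subsection{The four families as vacuum expectation values}
The deformed operators of \cite{Iw,BIIY} are the following, all expanded in powers of $\beta$:
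\begin{gather*}
\phi^{[\beta]}(z)=\phi(\zeta(z)),\quad \phi^{(\beta)}(u^{-1})=\phi(\zeta(u)^{-1}),\quad
\theta=\gamma_+(\beta/2),\quad\theta^*=\gamma_-(\beta/2),\\
\mathcal H^{[\beta]}(y)=\sum_a\big(\gamma_+(y_a+\beta/2)-\theta\big),\qquad
\mathcal H^{(\beta)}(x)=\sum_a\gamma_+(\zeta(x_a)).
\end{gather*}
The constant terms of the two fields are denoted by $\phi_0^{[\beta]}$ and $\phi_0^{(\beta)}$. For $k\ge1$, put
\begin{align*}
\psi^{gq}_k&=L_k\,\phi^{[\beta]}(z),&
\psi^{GQ}_k&=[u^{-1}]\Big([u|b]^{k-1}\phi^{(\beta)}(u^{-1})\Big),\\
\psi^{gp}_k&=L_k\,\frac{\phi^{[\beta]}(z)-1}{2+\beta z},&
\psi^{GP}_k&=[u^{-1}]\Big(\frac{[u|b]^{k-1}}{2+\beta u}\,\phi^{(\beta)}(u^{-1})\Big).
\end{align*}
In \cite{BIIY}, the operators in the first row are called $\phi_k^{[\beta](k)}$ and $\phi_k^{(\beta)(k)}$, and those in the second row $\Phi_k^{[\beta](k)}$ and $\Phi_k^{(\beta)(k)}$. The second formula below is \cite[Conjecture 3.22]{BIIY}; its last factor $e^{-\theta}$ acts trivially and is omitted there.

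\begin{thm}\label{thm:VEV}
Let $\lambda\in\SP$ have length $r$, and choose $\varepsilon\in\{0,1\}$ so that $r+\varepsilon$ is even. Then, for $X=P,Q$,
\begin{align*}
gq_\lambda(y|b)&=\lvac e^{\mathcal H^{[\beta]}(y)}\,\psi^{gq}_{\lambda_1}e^{-\theta}\cdots\psi^{gq}_{\lambda_r}e^{-\theta}\,\big(\phi_0^{[\beta]}e^{-\theta}\big)^\varepsilon\rvac,\\
gp_\lambda(y|b)&=\lvac e^{\mathcal H^{[\beta]}(y)}\,\psi^{gp}_{\lambda_1}e^{-\theta}\cdots\psi^{gp}_{\lambda_r}e^{-\theta}\,(\phi_0+1)\rvac,\\
GX_\lambda(x|b)&=\lvac e^{\mathcal H^{(\beta)}(x)}\,\psi^{GX}_{\lambda_1}e^{\theta^*}\cdots\psi^{GX}_{\lambda_r}e^{\theta^*}\,\big(\phi_0^{(\beta)}e^{\theta^*}\big)^\varepsilon\rvac.
\end{align*}
\end{thm}

\begin{proof}[Proof for $gq$ and $gp$]
By \eqref{eq:comm}, moving $e^{\mathcal H^{[\beta]}(y)}$ to the right past $\phi^{[\beta]}(z)$ produces the factor $\Omega(z)$, and moving $e^{-\theta}$ past it produces $(1+\beta z)^{-1}$. Given $A\subset[r]$, let $\chi_j=\phi^{[\beta]}(z_j)$ for $j\in A$ and $\chi_j=1$ otherwise. Then \eqref{eq:wick} and \eqref{eq:zeta} give
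\[
\lvac e^{\mathcal H^{[\beta]}(y)}\chi_1e^{-\theta}\cdots\chi_re^{-\theta}(\phi_0+1)\rvac=W_A\,\Omega(z_A).
\]
Multiplying out the factors $\phi^{[\beta]}(z_j)-1$ shows that the second expectation value is $\langle\Omega\rangle_\lambda^Q$. In the first, the vector $(\phi_0^{[\beta]}e^{-\theta})^\varepsilon\rvac=\phi_0^\varepsilon\rvac$ may be replaced by $(\phi_0+1)\rvac$ by parity, so the value is $\langle\Omega\rangle^P_\lambda$. Now apply Theorem \ref{thm:main}.
\end{proof}

\begin{proof}[Proof for $GP$ and $GQ$]
It suffices to treat finitely many variables $x_a$. Moving $e^{\mathcal H^{(\beta)}(x)}$ to the right past $\phi^{(\beta)}(u^{-1})e^{\theta^*}$ produces $K(u)=\prod_a(u\oplus x_a)/(u\ominus x_a)$. Moving $e^{\theta^*}$ to the left past $\phi^{(\beta)}(u^{-1})$ produces $(1+\beta u)^{-1}$. So for $n=r+\varepsilon$,
\begin{multline}\label{eq:corr}
\lvac e^{\mathcal H^{(\beta)}(x)}\phi^{(\beta)}(u_1^{-1})e^{\theta^*}\cdots\phi^{(\beta)}(u_n^{-1})e^{\theta^*}\rvac\\
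=\prod_{i=1}^n\frac{K(u_i)}{1+\beta u_i}\prod_{i<j}\frac{u_j\ominus u_i}{u_j\oplus u_i},
\end{multline}
expanded in the region $|x_a|\ll|u_1|\ll\cdots\ll|u_n|\ll|\beta|^{-1}$. We may take $\beta\neq0$ and the $x_a$ distinct, and extract coefficients by integrating over circles in this region.

To form $\psi^{GX}_{\lambda_1}$, multiply \eqref{eq:corr} by $\kappa_X(u_1)[u_1|b]^{\lambda_1-1}/(2+\beta u_1)$ and sum the residues inside the $u_1$-circle. The only poles there are the $x_a$. At $u_1=x_a$, the factor $(u_j\ominus u_1)/(u_j\oplus u_1)$ removes $x_a$ from $K(u_j)$. The residue is therefore
\[
\kappa_X(x_a)\,x_a[x_a|b]^{\lambda_1-1}\prod_{a'\ne a}\frac{x_a\oplus x_{a'}}{x_a\ominus x_{a'}}
\]
times the right side of \eqref{eq:corr} for $u_2,\ldots,u_n$ with $x_a$ omitted. After $r$ such steps we obtain the sum \eqref{eq:def}. If $\varepsilon=1$, each term carries one more factor
\[
\frac1{2\pi\sqrt{-1}}\oint\frac{K(u)\,du}{u(1+\beta u)},
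\]
with $K$ taken in the unused variables. The integrand is $O(u^{-2})$ at infinity, and its only pole outside the circle is $u=-1/\beta$, where $K=1$. Hence this factor equals $1$.
\end{proof}

\section{The transition coefficients and double Grothendieck polynomials}\label{sec:groth}

\subsection{Notation for permutations}
Let $s_m$ be the transposition $(m,m+1)$, acting on the parameters $b$, and let $\partial_m=(b_m-b_{m+1})^{-1}(1-s_m)$. The double Grothendieck polynomials $\G_w=\G_w(b;c)$ are determined by the value $\prod_{i+j\le n}(b_i\ominus c_j)$ at the longest element of $S_n$ and by
\begin{equation}\label{eq:TG}
T_m\G_w=\begin{cases}\G_{ws_m}+\beta\G_w&\text{if }w(m)>w(m+1),\\0&\text{otherwise,}\end{cases}
\end{equation}
where $T_m=(1+\beta b_m)\partial_m=\partial_m\circ(1+\beta b_{m+1})+\beta$.

Fix $r$, and identify a strict partition $\lambda$ of length $r$ with its set of parts. Let $v_\lambda$ be the permutation that lists the parts of $\lambda$ in increasing order, followed by the other positive integers in increasing order. It is the identity for $\delta_r=(r,\ldots,2,1)$. The bialternant formula (see \cite[\S 2]{IN} and \cite{Mc}) states that
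\begin{equation}\label{eq:bialt}
\G_{v_\mu}(b;c)=\frac{\det\big((1+\beta b_j)^{i-1}[b_j|c]^{\mu_i-1}\big)_{1\le i,j\le r}}{\prod_{1\le i<j\le r}(b_i-b_j)}.
\end{equation}
Let $D(\lambda)=\{j\ge1: j\notin\lambda,\ j+1\in\lambda\}$. This is the set of contents of the removable boxes of the shifted shape $\lambda/\delta_r$. It contains no two consecutive integers, so $s_I=\prod_{j\in I}s_j$ is well defined for $I\subset D(\lambda)$, and $v_{s_I\lambda}=s_Iv_\lambda$. In the notation of \cite{BIIY}, $v_\mu v_\lambda^{-1}=w_\mu w_\lambda^{-1}$ and $s_I=w_I$.

\subsection{Expansion of the determinant}

\begin{thm}\label{thm:groth}
If $\lambda\subset\mu$ are strict partitions of length $r$, then
\[
C_{\lambda\mu}(b,c)=\sum_{I\subset D(\lambda)}\beta^{|I|}\,\G_{v_\mu v_\lambda^{-1}s_I}(b;c).
\]
\end{thm}
\begin{proof}
We use induction on $|\lambda|$. For a power series $g$, \eqref{eq:L} gives
\[
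L_k(zg(z))=d_k(b)\sum_{l=1}^k\frac{g(b_l)}{\prod_{n\le k,\,n\ne l}(b_l-b_n)}.
\]
So $C_{\delta_r\mu}=L_{\delta_r}N_{[r]}$ is a combination of values of the alternating polynomial $\det((1+\beta z_j)^{i-1}[z_j|c]^{\mu_i-1})$ at points with $z_j\in\{b_1,\ldots,b_{r+1-j}\}$. Only $z=(b_r,\ldots,b_1)$ has distinct coordinates. At this point $d_{\delta_r}(b)$ cancels $\prod_j(1+\beta z_j)^{1-j}$, and what remains is \eqref{eq:bialt}. This settles $\lambda=\delta_r$.

For $\nu\subset\mu$ of length $r$, write $\G_{\mu/\nu}=\G_u$ with $u=v_\mu v_\nu^{-1}$. The permutation $u$ is increasing on $\nu$, where $u(k)\ge k$, and on the complement of $\nu$, where $u(k)\le k$. So $u$ can have a descent at $m$ only if $m\in\nu$ and $m+1\notin\nu$. If this holds and $s_m\nu\subset\mu$, then $u$ does have a descent at $m$, since by the same observation $us_m=v_\mu v_{s_m\nu}^{-1}$ does not.

Now let $\lambda\ne\delta_r$, choose $m\in D(\lambda)$, and put $\eta=s_m\lambda$. For $f$ independent of $b$, \eqref{eq:L} shows that $T_mL_mf=L_{m+1}f$, and that $L_kf$ is symmetric in $b_m,b_{m+1}$ for $k\ne m,m+1$. Thus $T_m$ acts on a single column of the determinant \eqref{eq:C} for $C_{\eta\mu}$, and by induction
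\[
C_{\lambda\mu}=T_mC_{\eta\mu}=\sum_{I\subset D(\eta)}\beta^{|I|}\,T_m\G_{\mu/s_I\eta}.
\]
If $m-1\in I$ then $m\notin s_I\eta$, and if $m+1\in I$ then $m+1\in s_I\eta$. These terms vanish by \eqref{eq:TG}. The remaining $I$ are the subsets of $D(\eta)\setminus\{m-1,m+1\}=D(\lambda)\setminus\{m\}$, and for them
\[
T_m\G_{\mu/s_I\eta}=\G_{\mu/s_I\lambda}+\beta\,\G_{\mu/s_{I\cup\{m\}}\lambda}.
\]
Summing over $I$ completes the induction.
\end{proof}

\end{document}
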